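\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Proof of the flat fluctuation-dissipation plot in Ising domain growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of domain growth indicate that the fluctuation-dissipation ratio
$X$ drops from one to zero when the aging regime is entered. We prove this for
nearest-neighbour Ising models quenched from infinite temperature, without any
hypothesis on the growth law. For the pure ferromagnet, the plot of the
response to a random field $h$ against the correlation converges to
$1-\max(C,m^2)$, uniformly in the observation time. This holds in every
dimension $d\ge2$, at every temperature $0<T<T_c$, and for conserved or
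non-conserved dynamics, when the waiting time diverges and $h\to0$ with $h^2$
at least of the order of the excess free energy. For the random field Ising
model in $d\ge3$, at low temperature and weak disorder, we prove the flat plot
for the strictly linear response. We also prove that both systems age, so that
the flat part of the plot is actually traversed.
\end{abstract}

\maketitle

A ferromagnet cooled suddenly below its critical temperature is the simplest
system that ages. Domains of the two phases keep growing, and two-time
quantities never lose their dependence on the time elapsed since the quench
\cite{bray}. The standard probes are the autocorrelation of a spin and its
response to a field on the same site,
\begin{equation}
C(t,t')=\E\, s_0(t)s_0(t'),\qquad
R(t,t')=\frac{\delta\,\E\, s_0(t)}{\delta h_0(t')},
\end{equation}
where $\E$ averages over all sources of randomness. Following Cugliandolo and
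Kurchan \cite{cuku} one writes $TR=X\,\partial C/\partial t'$, so that the
fluctuation-dissipation theorem (FDT) reads $X=1$. If at long times $X$ is a
function of $C$ alone, the integrated response satisfies
\begin{equation}
T\chi(t,t_w)\equiv T\int_{t_w}^{t}R(t,t')\,dt'=\int_{C(t,t_w)}^{1}X(C)\,dC ,
\label{plot}
\end{equation}
and $-X$ is the slope of the plot of $T\chi$ against $C$.

Barrat \cite{barrat} simulated this plot for Ising ferromagnets in two and three
dimensions and found it flat in the aging regime. The same was then observed for
diluted and random field ferromagnets \cite{prr}. The approach to the flat plot
has been studied at length by simulations, scaling arguments and approximate
closures \cite{bbk,clz,hpp}. Exact solutions exist for spherical and large-$N$
models \cite{largeN}, which have no domain walls, and for the Ising chain at zero
temperature \cite{chain}, where the walls make the plot {\em not} flat. Two
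general arguments are also known. Cugliandolo, Dean and Kurchan \cite{cdk} bound
the violation of FDT by the entropy production, which identifies a regime where
$X=1$. Franz, M\'ezard, Parisi and Peliti \cite{fmpp} relate $X$ to the static
overlap distribution, which predicts $X=0$ here. They assume, however, that
$X(C)$ exists, that the linear regime is uniform in time, and that the system is
stochastically stable. Recent theorems on phase ordering concern strongly biased
initial states \cite{gs} or plus boundary conditions \cite{gg}, where one phase
is selected. To our knowledge, the flat plot has not been proved for any
finite-dimensional Ising model.

In this letter we prove it for the pure ferromagnet probed by a small random
field, as in \cite{barrat}, and for the random field ferromagnet probed by an
infinitesimal field. The closest earlier work is \cite{fmpp}. We take from it
the idea that equilibration of the free energy constrains the response to a
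random field, and the use of Gaussian integration by parts, but none of its
assumptions.

The spins $s_i=\pm1$ live on $\Z^d$, with Hamiltonian
$-\sum_{\langle ij\rangle}s_is_j-\sum_ih_is_i$, at temperature $T=1/\beta$. At
time $0$ they are independent and uniform. In Glauber dynamics each spin is
resampled at rate one from its conditional Gibbs distribution. In Kawasaki
dynamics each pair of neighbouring spins is resampled in the same way, with its
sum kept fixed. Let the $\xi_i$ be independent standard Gaussian variables. We
study two systems.
\begin{itemize}
\item {\em The pure ferromagnet:} $d\ge2$, $0<T<T_c$, $h_i=0$, with either
dynamics. From time $t_w$ on, a copy of the system evolves in the field
$h_i=h\xi_i$, and $M(t,t_w)=\E\,\xi_0s_0(t)$ is measured in the copy. The
correlation is measured without field. Here the $\xi_i$ may also be $\pm1$ with
equal probabilities, as in \cite{barrat}.
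\item {\em The random field ferromagnet:} $d\ge3$, $h_i=\Delta\xi_i$ at all
times, with Glauber dynamics. The parameters $T>0$ and $\Delta>0$ are fixed and
smaller than a constant that depends only on $d$. The response $\chi$ is the
derivative with respect to an additional field, taken at zero.
\end{itemize}
Let $\mu^\pm$ be the plus and minus Gibbs measures, and $m_i^\pm=\mu^\pm(s_i)$.
Define
\begin{equation}
q=\E\,(m_0^+)^2,\qquad q_0=\E\Big(\frac{m_0^++m_0^-}{2}\Big)^2,\qquad
\Phi(C)=1-\max(C,q).
\end{equation}
For the pure ferromagnet $q_0=0$ and $q=m^2$, where $m$ is the spontaneous
magnetization.

We also need the excess free energy per site, in units of $T$. On a torus of
$N=L^d$ sites, let $\nu_t$ be the law of the spins at time $t$ given $\xi$, let
$\mu$ be the Gibbs measure, and let $S(\nu|\mu)=\nu(\log(\nu/\mu))$ be the
relative entropy. Then
\begin{equation}
\eps(t)=\limsup_{L\to\infty}\frac1N\,\E\,S(\nu_t|\mu).
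\label{excess}
\end{equation}
We let $L$ run through the factorials, so that cubes of any fixed size tile the
torus. The function $\eps(t)$ is nonincreasing, and Lemma~\ref{free} below shows
that it tends to zero.

\begin{theorem}\label{pure}
For the pure ferromagnet and any constant $B$,
\begin{equation}
\sup_{t\ge t_w}\Big|\frac Th M(t,t_w)-\Phi\big(C(t,t_w)\big)\Big|
\longrightarrow0
\end{equation}
as $h\to0$ and $t_w\to\infty$ with $\eps(t_w)\le Bh^2$. This includes the limit
$t_w\to\infty$ followed by $h\to0$.
\end{theorem}

\begin{theorem}\label{rf}
For the random field ferromagnet,
\begin{equation}
\lim_{t_w\to\infty}\ \sup_{t\ge t_w}
\big|T\chi(t,t_w)-\Phi\big(C(t,t_w)\big)\big|=0 .
\end{equation}
Moreover $R\ge0$, and the response to the whole distant past vanishes:
\begin{equation}
\lim_{\tau\to\infty}\lim_{t\to\infty}\int_0^{t-\tau}R(t,t')\,dt'=0 .
\label{nomemory}
\end{equation}
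\end{theorem}

\begin{theorem}\label{aging}
Both systems age:
\begin{equation}
\lim_{\tau\to\infty}\lim_{t_w\to\infty}C(t_w+\tau,t_w)=q,\qquad
\lim_{t_w\to\infty}\lim_{t\to\infty}C(t,t_w)=q_0<q .
\end{equation}
\end{theorem}
Since $C$ is continuous in $t$, the plot covers the interval $(q_0,1]$ in the
limit. It therefore has the form (\ref{plot}), with $X=1$ for $C>q$ and $X=0$
for $q_0<C<q$.

The mechanism behind Theorem~\ref{pure} is the following. After a long time
$\tau$, a spin remembers only which phase surrounded it. The free energy is so
low that this phase is typically constant over regions of many more than
$h^{-2}$ sites. The average of the $\xi_i$ over such a region is much smaller
than $h$, so even domains arranged to suit the field contribute $o(h)$ to $M$.
No knowledge of how the walls move is needed. We first give the proofs for the
pure ferromagnet with Glauber dynamics. The two other cases each need one more
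argument, supplied afterwards.

\paragraph*{Tools.}
The letter $K$ denotes a constant that may change from line to line. It may
depend on $d$, $T$, $\Delta$ and on its subscripts, but not on $L$. We often use
the entropy inequality
\begin{equation}
\nu(F)\le S(\nu|\mu)+\log\mu(e^F).
\label{ent}
\end{equation}
Let $g_i(s)$ be the mean of $s_i$ after a time $\tau$, for given fields and
initial configuration $s$. Write $g=g_0$ and
$\partial_j=\partial/\partial h_j$. We use four known results.
\begin{itemize}
\item[(i)] {\em Finite speed of propagation} \cite{liggett}. Changing the
initial spin $j$ changes $g$ by at most $K_\tau e^{-|j|}$. Also
$|\partial_jg|\le K_\tau e^{-|j|}$ and
$|\partial_j\partial_kg|\le K_\tau e^{-|j|-|k|}$. These bounds are uniform in
the fields and in times up to $\tau$. The functions $g$ and $\partial_jg$ are
continuous in $\tau$, and are uniform limits of local functions and of their
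versions on tori. (The update probabilities have bounded derivatives, and the
set of updates that can influence $s_0(\tau)$ has a size with finite moments and
a radius with superexponential tail.)
\item[(ii)] The measures $\mu^\pm$ are reversible and ergodic for the dynamics.
Indeed an invariant function is unchanged by each elementary move, and such a
function is almost surely constant in an extremal Gibbs measure
\cite{liggett,georgii}.
\item[(iii)] In the pure ferromagnet, every translation invariant Gibbs measure
is a mixture of $\mu^+$ and $\mu^-$ \cite{bodineau}.
\item[(iv)] Take the random cluster representation of the pure ferromagnet in a
cube of side $r$. For every $\delta>0$ there is $k$ such that the following
holds with probability tending to one as $r\to\infty$, uniformly in the boundary
condition. One cluster has at least $(m-\delta)r^d$ sites, and the other clusters
of diameter larger than $k$ contain at most $\delta r^d$ sites in total
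\cite{pisztora,bodineau}.
\end{itemize}

Let $c(\tau)=\E\,\mu^+(s_0g)$ be the equilibrium autocorrelation. By (ii),
$g\to m_0^\pm$ in $L^2(\mu^\pm)$ as $\tau\to\infty$, and
\begin{equation}
\E\,\mu^\pm(g^2)=c(2\tau)\searrow q,\qquad
T\,\E\,\mu^\pm(\partial_0g)=1-c(\tau).
\label{eq}
\end{equation}
The second identity is the equilibrium FDT. It follows by differentiating
$\mu^\pm(g)=\mu^\pm(s_0)$ with respect to the field at the origin.

\paragraph*{Free energy and local equilibrium.}
The use of (\ref{excess}) as a Lyapunov function goes back to Holley
\cite{holley}. A nucleation argument for its convergence to zero is given in
\cite{fmpp}.

\begin{lemma}\label{free}
In both systems $\eps(t)\to0$. For Glauber dynamics, with any $d$, $T>0$ and
$\Delta\ge0$, one has $\eps(t)\le K(\log t)^{-1/d}$ for $t\ge2$.
\end{lemma}

{\em Proof for Glauber dynamics.} We work on the torus, writing $\eps$ for the
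quantity in (\ref{excess}) before the limit, $\rho=-d\eps/dt$ and
$f=\nu_t/\mu$. Call corridor the set of sites having a coordinate divisible by
$\ell$. Given the corridor spins, the remaining blocks are independent under
$\mu$. The relative entropy is that of the corridor spins plus a conditional
part. The first is at most $-\E\log\mu(\text{corridor spins})\le KN/\ell$.

For the second, write ${\rm Ent}f=\mu(f\log f)-\mu(f)\log\mu(f)$, and
${\rm Ent}_i$ for the same quantity conditioned on all spins but $s_i$. Product
measures satisfy ${\rm Ent}f\le\sum_i\mu({\rm Ent}_if)$. The measure in a block
differs from a product measure by a factor between $e^{-K\ell^d}$ and
$e^{K\ell^d}$, whatever the fields. It therefore satisfies the same inequality
with a constant $e^{K\ell^d}$ \cite{hs}, and so does the product over blocks.
By Jensen's inequality, ${\rm Ent}_if$ is at most the conditional covariance of
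$f$ and $\log f$. The means of these covariances sum to $N\rho$. Hence
$\eps\le K/\ell+e^{K\ell^d}\rho$, and since $\eps(0)\le K$,
\begin{equation}
\eps(t)\le K/\ell+K\exp\big(-t\,e^{-K\ell^d}\big).
\end{equation}
Choose $K\ell^d\simeq\frac12\log t$. \hfill$\square$

For Glauber dynamics, the condition of Theorem~\ref{pure} is thus met whenever
$h\ge(\log t_w)^{-1/(2d)}$.

By a {\em state} we mean a joint law of $(\xi,s)$ on $\Z^d$ that is a local
limit of laws on tori. These laws must have the prescribed marginal for $\xi$,
and be invariant under translations and under $(\xi,s)\to(-\xi,-s)$. The law at
a fixed time, in the system or in its copy, is a state. The {\em excess} $\eps$
of a state is defined by (\ref{excess}), where $\mu$ never includes the probe
field $h$. Let $\nu_*$ be the law in which, given $\xi$, the spins are
distributed according to $(\mu^++\mu^-)/2$.

\begin{lemma}\label{local}
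In both systems, a sequence of states whose excess tends to zero converges
locally to $\nu_*$.
\end{lemma}
Because the law of $\xi$ is fixed, the test functions may be multiplied by any
integrable function of $\xi$.

{\em Proof.} On the torus, condition on $\xi$ and on all spins outside the
sublattice $\ell\Z^d$, with $\ell\ge2$. The remaining spins are independent
under $\mu$, so their single-site relative entropies sum to at most the total
one. By translation invariance and Pinsker's inequality, the conditional mean of
$s_0$ differs from its Gibbs value by at most $(2\ell^d\eps)^{1/2}$ on average.
As $\ell$ is arbitrary, in every limit point the law of $s$ given $\xi$ is a
Gibbs measure.

This Gibbs measure has the form $\alpha(\xi)\mu^++(1-\alpha(\xi))\mu^-$. For the
random field ferromagnet we prove this below. For the pure ferromagnet its
average over $\xi$ has that form by (iii), and the claim follows from the
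uniqueness of the extremal decomposition. Finally $\alpha$ is a translation
invariant function of $\xi$, hence constant, and it equals $1/2$ by symmetry.
\hfill$\square$

\paragraph*{Correlation.}
This paragraph applies to both systems.

\begin{lemma}\label{corr}
Let $t_w\to\infty$. If $t-t_w\to\tau<\infty$, then $C(t,t_w)\to c(\tau)$ and
$\Phi(C)\to1-c(\tau)$. If $t-t_w\to\infty$, then $\limsup C(t,t_w)\le q$ and
$\Phi(C)\to1-q$.
\end{lemma}

{\em Proof.} The first statement follows from Lemma~\ref{local}, (i) and
$c(\tau)\ge q$. For the second, fix $\tau$ and put $s'=s(t_w)$,
$s''=s(t_w+\tau)$. Let $P$ be the transition kernel over a time $\tau$ on the
torus. We compare the true joint law $\nu_{t_w}(s')P(s',s'')$ with the reversed
law $\nu_{t_w+\tau}(s'')P(s'',s')$. By detailed balance their relative entropy is
$S(\nu_{t_w}|\mu)-S(\nu_{t_w+\tau}|\mu)\le S(\nu_{t_w}|\mu)$.

Let $a_i\in[-1,1]$ be the conditional mean of $s_i(t)$ given $s''$ and $\xi$,
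and let
\begin{equation}
Y=\sum_ia_i\,[s'_i-g_i(s'')].
\end{equation}
Under the reversed law, given $s''$, the variable $Y$ is the final value of a
centred martingale along a trajectory of duration $\tau$. By (i) its jumps are
bounded by $K_\tau$, and they occur at total rate at most $dN$. The mean of
$e^{\lambda Y}$ is therefore at most $e^{K_\tau\lambda^2N}$ for $|\lambda|\le1$.
Apply (\ref{ent}) to $\lambda Y$, let $L\to\infty$ and optimize over $\lambda$.
By the Markov property we obtain, for $t\ge t_w+2\tau$ and $\eps(t_w)\le1$,
\begin{equation}
\big|C(t,t_w)-\E\,g(s(t_w+\tau))\,g(s(t-\tau))\big|\le K_\tau\sqrt{\eps(t_w)} .
\end{equation}
The Cauchy-Schwarz inequality, Lemma~\ref{local} and (\ref{eq}) give
$\limsup C\le c(2\tau)$. Let $\tau\to\infty$. \hfill$\square$

{\em Proof of Theorem~\ref{aging}.} The first limit follows from
Lemma~\ref{corr}. For the second, write $m_i^\pm=u_i\pm v_i$. Under
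$\xi\to-\xi$, $u_i$ is odd and $v_i$ is even, so $q-q_0=\E\,v_0^2$. This is
positive because $\bar m=\E\,m_0^+=\E\,v_0>0$. For the random field ferromagnet,
$\bar m>0$ is the long-range order proved in \cite{bk,dz}.

Let $\bar s$ be the average spin in a cube of side $\ell$ around the origin.
Under $\mu^\pm$, $\bar s\to\pm\bar m$ in $L^2$ as $\ell\to\infty$, by the ergodic
theorem and the decay of truncated correlations in extremal measures. Hence
$g-u_0-v_0\bar s/\bar m\to0$ in $L^2(\nu_*)$ as $\tau,\ell\to\infty$. Since
$C(t,t_w)=\E\,s_0(t_w)g(s(t-\tau))$, Lemma~\ref{local} gives
\begin{equation}
C(t,t_w)=\E\,s_0(t_w)u_0+\bar m^{-1}\,\E\,s_0(t_w)v_0\,\bar s(t-\tau)+o(1),
\end{equation}
where $t\to\infty$ first and then $\tau,\ell\to\infty$.

By translation invariance, the last expectation is bounded by the $L^1$ norm of
the average of $s_i(t_w)v_i$ over a cube of side $\ell$. At fixed $t_w$ this
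field is a translation covariant function of independent variables (fields,
initial spins and noise), hence ergodic. Its mean is zero by symmetry, so the
norm vanishes as $\ell\to\infty$. Thus
$\lim_{t\to\infty}C(t,t_w)=\E\,s_0(t_w)u_0$. By Lemma~\ref{local} this tends to
$\E\,u_0^2=q_0$ as $t_w\to\infty$. \hfill$\square$

\paragraph*{Response of the pure ferromagnet.}
Local equilibrium alone would give $\E\,\xi_0g=o(1)$. We need this quantity to
be small compared with $h$.

\begin{lemma}\label{memory}
In the pure ferromagnet, take a sequence of states with excess $\eps\le bh^2$,
where $b$ is fixed and $h\to0$. Then, for every $\tau$,
\begin{equation}
\limsup\ \frac1h\,|\E\,\xi_0\,g|\le\sqrt{2b\,[c(2\tau)-m^2]} .
\end{equation}
\end{lemma}

{\em Proof.} All estimates are made on the torus, and $L\to\infty$ is taken
first. For functions $a_i$ of the spins, set $\|a\|^2=N^{-1}\E\sum_ia_i^2$. If
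the spins had law $\mu$, independently of $\xi$, the mean of
$\exp\sum_i(\lambda\xi_ia_i-\lambda^2a_i^2/2)$ would be at most one, for either
law of the $\xi_i$. Applying (\ref{ent}) to the joint law and optimizing over
$\lambda$, we get
\begin{equation}
\Big|\frac1N\,\E\sum_i\xi_ia_i\Big|\le\sqrt{2\eps}\,\|a\| .
\label{info}
\end{equation}
Bounds of this type are used in statistics to control selection bias \cite{rz}.

Tile the torus with cubes of side $r$, and subdivide these into cubes of side
$\ell$. Let $s_i^{r}$ and $s_i^{\ell}$ be the average spins in the large and the
small cube containing $i$. The sum of the $\xi_i$ over a large cube has mean
modulus at most $r^{d/2}$, as in the argument of Imry and Ma \cite{im}. Hence
$|N^{-1}\E\sum_i\xi_is_i^r|\le r^{-d/2}$, however the spins depend on the field.
We apply (\ref{info}) to $a_i=g_i-s_i^r$, and use the triangle inequality and
$\|s^\ell-s^r\|^2=\|s^\ell\|^2-\|s^r\|^2$:
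\begin{equation}
|\E\,\xi_0g|\le r^{-d/2}+\sqrt{2\eps}\,
\Big(\|g-s^\ell\|+\sqrt{\|s^\ell\|^2-\|s^r\|^2}\Big).
\label{split}
\end{equation}
Fix $\ell$ and $A>0$, and let $r\to\infty$ with $hr^{d/2}\to A$. We claim that
\begin{equation}
\liminf\|s^r\|^2\ge m^2 .
\label{order}
\end{equation}

Fix $\delta<m/4$ and call a large cube bad if $|s^r|<m-4\delta$ there. Generate
$\mu$ by giving independent signs to the random clusters, and consider the
clusters formed by the bonds inside one cube. Those of diameter at most $k$ that
touch its boundary contain $O(r^{d-1})$ sites. Those of diameter at most $k$ that
do not touch it carry independent signs, and their total spin has variance
$O(r^d)$. For large $r$, the cube can thus be bad only if the event in (iv) fails
or this total spin exceeds $\delta r^d$ in modulus. These two events are
determined by the bonds of the cube and the signs of its interior clusters. Given
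the same data in all other cubes, their union has probability at most some
$\eta_r\to0$, by (iv) and Chebyshev's inequality. The number $n$ of bad cubes
therefore satisfies $\mu(e^{\lambda n})\le(1+\eta_re^\lambda)^{N/r^d}$ for
$\lambda>0$. With $e^\lambda=1/\eta_r$, inequality (\ref{ent}) bounds the mean
fraction of bad cubes in our state by
\begin{equation}
\frac{\eps r^d+\log2}{\log(1/\eta_r)} .
\end{equation}
This tends to zero because $\eps r^d\le bh^2r^d$ stays bounded. As $\delta$ is
arbitrary, (\ref{order}) follows.

Divide (\ref{split}) by $h$ and use Lemma~\ref{local}. With $\|\cdot\|_*$ the
norm computed in $\nu_*$,
\begin{equation}
\limsup\frac1h|\E\,\xi_0g|\le\frac1A+\sqrt{2b}\,
\Big(\|g-s^\ell\|_*+\sqrt{\|s^\ell\|_*^2-m^2}\Big).
\end{equation}
Let $A,\ell\to\infty$. Then $s^\ell\to\pm m$ under $\mu^\pm$, so
$\|s^\ell\|_*^2\to m^2$ and
$\|g-s^\ell\|_*^2\to\mu^+((g-m)^2)=c(2\tau)-m^2$. \hfill$\square$

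{\em Proof of Theorem~\ref{pure}.} Let $\eps_h(t)$ be the excess of the copy.
The free energy of the copy, field term included, does not increase after $t_w$,
and $M(t_w,t_w)=0$. Thus $\eps_h(t)-\beta hM(t,t_w)\le\eps(t_w)$. Inequality
(\ref{info}) with $a_i=s_i$ gives $|M|\le\sqrt{2\eps_h}$, so that
$\beta hM\le\eps_h/2+\beta^2h^2$. Consequently
\begin{equation}
\eps_h(t)\le2\eps(t_w)+2\beta^2h^2\le bh^2\quad\text{for all }t\ge t_w,
\qquad b=2B+2\beta^2 .
\label{apriori}
\end{equation}
Lemmas~\ref{local} and \ref{memory} therefore apply to the copy along any
sequence of times after $t_w$.

For $\tau\le t-t_w$, condition on the configuration at time $t-\tau$ and expand
the subsequent evolution in $h$. By (i),
\begin{equation}
M(t,t_w)=\E\,\xi_0g+h\sum_j\E\,\xi_0\xi_j\partial_jg+O(K_\tau h^2),
\label{expand}
\end{equation}
where $g$ and $\partial_jg$ are taken at zero field and evaluated at
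$s(t-\tau)$. Under $\nu_*$ the spins are independent of $\xi$. By
Lemma~\ref{local} and (\ref{eq}), the sum over $j$ thus tends to
$\beta[1-c(\tau)]$.

It suffices to prove the theorem along sequences $(h,t_w,t)$ for which $t-t_w$
has a limit in $[0,\infty]$. If the limit is finite, take $\tau=t-t_w$. The first
term of (\ref{expand}) then vanishes, since $s(t_w)$ is independent of $\xi$, and
Lemma~\ref{corr} concludes. If the limit is infinite, fix $\tau$.
Lemma~\ref{memory} gives
\begin{equation}
\limsup\Big|\frac ThM-1+c(\tau)\Big|\le T\sqrt{2b\,[c(2\tau)-m^2]} .
\end{equation}
Letting $\tau\to\infty$ we find $TM/h\to1-m^2$, which by Lemma~\ref{corr} is
also the limit of $\Phi(C)$. \hfill$\square$

\paragraph*{Conserved order parameter.}
Only Lemma~\ref{free} remains to be proved for Kawasaki dynamics. We keep the
notation $\eps,\rho,f$ of its proof. Let $s^{xy}$ be $s$ with the spins at $x$
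and $y$ exchanged, and let $D_{xy}$ be the $L^2(\mu)$ norm of
$\sqrt{f(s^{xy})}-\sqrt{f(s)}$. For neighbouring sites $D_{xy}\le K\sqrt\rho$,
by translation invariance and $(a-a')\log(a/a')\ge4(\sqrt a-\sqrt{a'})^2$. We
need three estimates.

The first is the moving particle lemma,
\begin{equation}
D_{xy}\le K|x-y|\sqrt\rho ,
\label{move}
\end{equation}
whose proof we recall \cite{sy}. Let $x,y$ be even sites, joined by a chain of
$O(|x-y|)$ distinct even sites with steps of length two. Given the odd spins, the
even spins are independent, in local fields that take at most $2d+1$ values.
Suppose that $p$ values occur on the chain strictly between $x$ and $y$. Then the
conditional version of $D_{xy}$ is at most $K^p$ times the sum of those for the
steps of the chain. This is trivial for $p=0$. Otherwise let $z_1,\dots,z_k$ be
the intermediate sites where one chosen value occurs. The exchange of $x$ and $y$
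is a product of exchanges of successive sites in the list $x,z_1,\dots,z_k,y$,
each used at most twice. Any permutation of the spins in this list changes the
weight by a bounded factor, because the $z_j$ feel the same field. The triangle
inequality thus reduces the claim to exchanges with smaller $p$. Finally, an
exchange at distance two is a product of three neighbour exchanges, and an odd
endpoint is reached by conjugating with one more. Averaging over the odd spins
gives (\ref{move}).

The second estimate concerns the total spin $\Sigma_Q$ of a cube $Q$ of side
$r$. It changes only through the $O(r^{d-1})$ bonds $xy$ that leave $Q$. By
detailed balance, each contributes to $d\,\E|\Sigma_Q|/dt$ at most
$K\mu(|f(s^{xy})-f(s)|)\le KD_{xy}$. Since
$\int_0^t\sqrt\rho\le\sqrt{t\,\eps(0)}$,
\begin{equation}
\E\,|\Sigma_Q(t)|\le r^{d/2}+Kr^{d-1}\sqrt t .
\label{transport}
\end{equation}

For the third, take the corridor and blocks as before, with $\ell$ even. For any
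union $G$ of $\ell^2$ blocks and any possible value $j$ of its total spin,
\begin{equation}
-\log\mu(\Sigma_G=j\mid\text{corridor spins})\le K(|j|+\ell^{d+1}).
\label{canon}
\end{equation}
Indeed, passing to free boundary conditions on the blocks costs $K\ell^{d+1}$.
Then $\Sigma_G$ is a sum of two independent symmetric variables with the same
law, so it vanishes with probability at least $1/|G|$. For $0\le j\le|G|/2$,
flipping one minus spin shows that the probability of $j+2$ is at least a
constant times that of $j$. For larger $j$, every configuration has probability
at least $e^{-K|G|}$. Negative $j$ follow by symmetry.

Now let $4^k\le t\le4^{k+1}$, and tile the torus with cubes of side
$r=2^k\ell^2$. Split the blocks of each cube uniformly at random into groups $G$
of $\ell^2$ blocks. Given the spins, $\Sigma_G$ has standard deviation at most
$\ell^{d+1}$, and its mean is its share of the total spin of the blocks in the
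cube. With (\ref{transport}) this gives $\E\sum_G|\Sigma_G|\le KN/\ell$. By
(\ref{canon}), the corridor spins and the $\Sigma_G$ together carry a mean
relative entropy of at most $KN/\ell$.

Given these variables, the groups are independent under $\mu$. Exchanges within
a group form an irreducible chain, and for fixed $\ell$ only finitely many such
chains occur. They therefore satisfy logarithmic Sobolev inequalities with a
common constant $K_\ell$. The remaining relative entropy is then at most
$K_\ell\sum_G\sum_{x,y\in G}D_{xy}^2$, which by (\ref{move}) is at most
$K_\ell N4^k\rho$. Thus $\eps(t)\le K/\ell+K_\ell4^k\rho(t)$. Averaging over $t$,
\begin{equation}
\eps(4^{k+1})\le K/\ell+K_\ell\,[\eps(4^k)-\eps(4^{k+1})].
\end{equation}
Summing over $0\le k<n$ gives $\eps(4^n)\le K/\ell+K_\ell/n$. Let $L$, $n$ and
$\ell$ tend to infinity, in this order. \hfill$\square$

\paragraph*{Random field ferromagnet.}
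To complete Lemma~\ref{local} we must exclude that the disorder holds a positive
density of large walls in place. We use the simultaneous flip of spins and fields
of Ding and Zhuang \cite{dz}, applied here to all large walls at once.

Call a finite set $V$ simple if it is connected and has a connected complement.
Let $\partial V$ be the set of bonds leaving it, and
$\xi(V)=\sum_{i\in V}\xi_i$. For a subset $A$ of a cube $\Lambda$ of $N$ sites,
let $\xi^A$ be $\xi$ with its signs reversed on $A$. Put
$F_A=T\log[Z(\xi^A)/Z(\xi)]$, where $Z$ is the partition function with plus
boundary condition. We use two more known results, in which $\kappa$ denotes a
constant depending only on $d$.
\begin{itemize}
\item[(v)] For $d\ge3$, the number $w=\E\sup_V|\xi(V)|/|\partial V|$ is finite,
the supremum being over simple sets containing the origin \cite{ffs,dz}.
\item[(vi)] For any family of subsets $A$ of $\Lambda$,
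$\E\max_AF_A\le\kappa\Delta\,\E\max_A\xi(A)$. This is Talagrand's comparison
theorem \cite{talagrand}. It applies because the $F_A$ are centred and
$F_A-F_{A'}$ is sub-Gaussian with variance parameter
$4\Delta^2\,\E[\xi(A)-\xi(A')]^2$ (Lemmas 2.1 and 3.1 of \cite{dz}).
\end{itemize}

Regard a configuration on the torus as one in $\Lambda$ with plus spins outside.
Replacing $\mu$ by the corresponding Gibbs measure $\mu_\Lambda$ changes the
relative entropy by $O(L^{d-1})$. For each connected cluster of minus spins and
each connected component $U$ of its complement, call $\partial U$ a contour. The
contours partition the unsatisfied bonds. Each is the boundary of a simple set
$V\subset\Lambda$, and any two of these sets are nested or disjoint. Let $\Gamma$
be the family of contours with at least $n$ bonds, $|\Gamma|$ their total number
of bonds, and $A$ the set of sites enclosed by an odd number of them. We claim
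that
\begin{equation}
\limsup_{L\to\infty}\frac1N\,\E\log\mu_\Lambda(e^{|\Gamma|})\le\delta_n,
\qquad\text{with }\delta_n\to0\text{ as }n\to\infty .
\label{walls}
\end{equation}

Reversing both spins and fields on $A$ lowers the energy by $2|\Gamma|$. A given
$\Gamma$ thus has probability at most $e^{-2\beta|\Gamma|+\beta F_A}$. There are
at most $N\kappa^j$ possible contours with $j$ bonds, so
\begin{equation}
\log\mu_\Lambda(e^{|\Gamma|})\le
\beta\max_\Gamma\,(F_A-|\Gamma|)+N\sum_{j\ge n}\kappa^je^{(1-\beta)j}.
\label{peierls}
\end{equation}
At low temperature the series tends to zero as $n\to\infty$.

To bound the maximum, let $Y_x$ be the supremum of
$[\,|\xi(V)|-(w+1)|\partial V|\,]_+$ over simple sets $V\ni x$ with
$|\partial V|\ge n$. By (v), the maximum of $|\xi(V)|$ over those with
$|\partial V|=j$ has mean at most $wj$. These sets have at most $j^{d/(d-1)}$
sites, so Gaussian concentration gives
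\begin{equation}
\E\,Y_x\le y_n\equiv\sum_{j\ge n}j\exp\big(-\tfrac12j^{(d-2)/(d-1)}\big),
\end{equation}
and $y_n\to0$ because $d\ge3$. The indicator of $A$ is a sum, with signs $\pm1$,
of the indicators of the sets $V$ bounded by the contours of $\Gamma$. Attach each
contour to the inner endpoint of one of its bonds. A site receives at most $2d$
contours, whence
\begin{equation}
\xi(A)\le(w+1)|\Gamma|+2d\sum_{x\in\Lambda}Y_x .
\end{equation}
By (vi), $\E\max_{|\Gamma|=j}F_A\le\kappa\Delta[(w+1)j+2dNy_n]$. Each of these
maxima is a Lipschitz function of $\xi$ with constant $2\Delta\sqrt N$, and $j$
takes $O(N)$ values. If $\kappa\Delta(w+1)\le1$, Gaussian concentration therefore
yields
\begin{equation}
\E\max_\Gamma\,(F_A-|\Gamma|)\le2d\kappa\Delta Ny_n+O(\sqrt{N\log N}).
\end{equation}
Together with (\ref{peierls}) this proves (\ref{walls}).

By (\ref{ent}) and (\ref{walls}), a state of excess $\eps$ has
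$\limsup\E|\Gamma|/N\le\eps+\delta_n$. Suppose that a cube of side $\ell$ meets a
plus cluster and a minus cluster, each with more than $n^2$ sites. The cube then
contains a bond of a contour separating them. This contour encloses one of the
two clusters, so it has at least $n$ bonds. The event considered is local, and
averaging over the position of the cube bounds its probability by
$\ell^d(\eps+\delta_n)$. Let $\eps\to0$, then $n\to\infty$, then $\ell\to\infty$.
We find that in any limit point, infinite clusters of opposite signs almost
surely do not coexist.

The absence of an infinite minus cluster is a tail event. A Gibbs measure
conditioned on it equals $\mu^+$: every finite set is then surrounded by plus
spins, so the measure dominates $\mu^+$ by the Markov property and monotonicity
\cite{ghm}. The same holds with the signs reversed. The limit is thus a mixture
of $\mu^+$ and $\mu^-$, which completes the proof of Lemma~\ref{local}.
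\hfill$\square$

{\em Proof of Theorem~\ref{rf}.} The field $\Delta\xi_0$ acts at the origin
during the whole interval $[0,t]$. Gaussian integration by parts therefore gives
the exact identity
\begin{equation}
\Delta\,\chi(t,0)=\E\,\xi_0s_0(t).
\label{ibp}
\end{equation}
By Lemma~\ref{local} and symmetry, the right-hand side tends to
$\E\,\xi_0m_0^+$. Since $\partial_0m_0^+=\beta[1-(m_0^+)^2]$, a second
integration by parts shows that this equals $\beta\Delta(1-q)$. On the other
hand $\chi(t,t-\tau)=\E\,\partial_0g(s(t-\tau))$, whose limit is given by
Lemma~\ref{local} and (\ref{eq}). Thus, as $t\to\infty$,
\begin{equation}
T\chi(t,0)\to1-q,\qquad T\chi(t,t-\tau)\to1-c(\tau),
\label{two}
\end{equation}
the second limit being uniform for bounded $\tau$. The difference tends to
$c(\tau)-q$, which proves (\ref{nomemory}).

In the monotone coupling of ferromagnetic Glauber dynamics \cite{liggett},
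raising a field can only raise spins. Hence $R\ge0$, and
\begin{equation}
\chi(t,t-\tau)\le\chi(t,t_w)\le\chi(t,0)\qquad\text{for }t-t_w\ge\tau .
\label{sandwich}
\end{equation}
If $t-t_w\to\infty$, then (\ref{two}) and (\ref{sandwich}) give
$T\chi(t,t_w)\to1-q$. If $t-t_w\to\tau<\infty$, the limit is $1-c(\tau)$. In both
cases Lemma~\ref{corr} gives the same limit for $\Phi(C)$. \hfill$\square$

\paragraph*{Note.}
The two methods combine to give the strictly linear response at vanishing
disorder, for every $d\ge2$ and every $0<T<T_c$. For Glauber dynamics in the
Gaussian field $\Delta\xi_i$,
\begin{equation}
\lim_{\Delta\to0}\ \limsup_{t_w\to\infty}\ \sup_{t\ge t_w}
\big|T\chi(t,t_w)-1+\max\big(C(t,t_w),m^2\big)\big|=0 .
\label{weak}
\end{equation}
Indeed, by Lemma~\ref{free} we may assume $\eps(t_w)\le\Delta^2$. Let $\eps'(t)$
be the excess relative to the zero-field Gibbs measure. The field does not
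decrease the partition function, by Jensen's inequality. With (\ref{info}) this
gives $\eps'\le\eps+\beta\Delta\sqrt{2\eps'}$, and so
$\eps'(t)\le2(1+\beta^2)\Delta^2$ for all $t\ge t_w$, as in (\ref{apriori}).
Lemma~\ref{local} for the pure ferromagnet and (i) now show that, at finite
separation $\tau$, $C$ and $T\chi$ tend to the pure values $c(\tau)$ and
$1-c(\tau)$. The constants in the proof of Lemma~\ref{corr} are uniform in the
fields, so $\limsup C\le m^2$ when $t-t_w\to\infty$. In that case
Lemma~\ref{memory} and the expansion (\ref{expand}), with $h=\Delta$, show
through (\ref{ibp}) that $T\chi(t,0)\to1-m^2$. Then (\ref{sandwich}) gives
(\ref{weak}).

\medskip
In conclusion, the broken line observed in \cite{barrat} is the exact limit of
the response-correlation plot of the Ising ferromagnet. This holds throughout the
ordered phase, in all dimensions $d\ge2$, for both dynamics and on all time scales
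at once. In the language of \cite{ckp}, the effective temperature of the aging
regime is infinite. For the random field ferromagnet the same is true of the
strictly linear response, with no exchange of limits. For the pure ferromagnet we
have not treated the order of limits in which $h\to0$ at fixed $t_w$:
Theorem~\ref{pure} needs $h^2/\eps(t_w)$ to stay above some positive constant,
however small, and (\ref{weak}) needs a vanishing amount of disorder. Our
estimates also give no rate of convergence, so they do not decide the exponent of
the wall contribution discussed in \cite{bbk,clz,hpp}.

\end{document}
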